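\documentclass[reqno]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{bm}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\balph}{\bm{\alpha}}
\newcommand{\btau}{\bm{\tau}}
\newcommand{\bmm}{\bm{m}}
\newcommand{\bk}{\bm{k}}
\newcommand{\bc}{\bm{c}}
\newcommand{\be}{\bm{e}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bp}{\bm{p}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
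\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Gaps for linear forms with algebraic coefficients]{The number of gaps for linear forms\\ with algebraic coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1,\alpha_1,\ldots,\alpha_d$ be a basis for a real number field, and let $G(\balph,\btau)$ be the number of distinct gaps between the numbers $\bmm\cdot\balph\bmod 1$, as $\bmm$ runs over an integer box with sides $\tau_1,\ldots,\tau_d$. For every real cubic field we prove that $G(\balph,\btau)\ge(\log|\btau|)^{1/2-\eps}$ infinitely often. Haynes had obtained a very small exponent for fields with a complex embedding, and no rate for totally real fields. We also prove that $G(\balph,\btau)$ is at most a constant times the square root of the aspect ratio of the box, that this bound is sharp, and that an exponent larger than $1/2$ would improve on the linear form analogue of Peck's bound in Littlewood's problem. Finally, in every degree $d+1\ge3$ we obtain lower bounds by explicit powers of the logarithm which hold at all scales, with exponents tending to $1/2$ as $d\to\infty$.
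\end{abstract}

\maketitle

\section{Introduction}\label{sec.Intro}

By the three gap theorem of S\'os \cite{Sos}, Sur\'anyi \cite{Sur} and \'Swierczkowski \cite{Swi}, the first $N$ multiples of a real number cut $\R/\Z$ into arcs of at most three different lengths. This paper is about the corresponding question for linear forms. Suppose that $1,\alpha_1,\ldots,\alpha_d\in\R$ are linearly independent over $\Q$. For $\btau\in\N^d$ put
\[
W_{\btau}=\{\bmm\in\Z^d:0\le m_j<\tau_j\},\qquad S(\balph,\btau)=\{\bmm\cdot\balph\bmod 1:\bmm\in W_{\btau}\}.
\]
The lengths of the arcs into which $S(\balph,\btau)$ cuts $\R/\Z$ are called its \emph{gaps}, and $G(\balph,\btau)$ is the number of distinct gaps. We write $|\btau|=\max_j\tau_j$, and we call $\rho(\btau)=\max_j\tau_j/\min_j\tau_j$ the \emph{aspect ratio} of $\btau$.

Boshernitzan and Dyson observed that, for badly approximable $\balph$, the number of gaps stays bounded when a box of fixed shape is dilated (see \cite{BHJRS} and \cite[Theorem 2]{HM}). By a theorem of Perron \cite{Perron}, this applies whenever $1,\alpha_1,\ldots,\alpha_d$ is a basis for a number field. Haynes and Marklof \cite[Theorem 3]{HM} showed that if $G(\balph,\btau)$ is unbounded when the shape is allowed to vary, then $\balph$ satisfies Littlewood's conjecture. Recently Haynes \cite{H} proved that $G(\balph,\btau)$ is unbounded for every basis $1,\alpha_1,\alpha_2$ of a real cubic field. For totally real fields his proof rests on a density theorem of Shapira \cite{Sha} and gives no rate. For fields with a complex embedding he obtained $G(\balph,\btau)\gg(\log|\btau|)^\kappa$ infinitely often, with a very small $\kappa>0$ coming from Baker's theory, and he reported computations which point to an exponent near $1/2$ for his construction. Our first result establishes this exponent, for both kinds of cubic field.

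\begin{theorem}\label{thm.Cubic}
Let $1,\alpha_1,\alpha_2$ be a $\Q$-basis for a cubic field $K\subset\R$, and let $\eps>0$. Then
\[
G(\balph,\btau)\ \ge\ (\log|\btau|)^{1/2-\eps}
\]
for infinitely many $\btau\in\N^2$. These $\btau$ can be chosen with $\rho(\btau)\ll\log|\btau|$.
\end{theorem}

Among boxes with $\rho(\btau)\ll\log|\btau|$ the exponent $1/2$ is best possible. This follows from our second result, which determines the maximal order of the number of gaps as a function of the aspect ratio.

\begin{theorem}\label{thm.Ratio}
Let $\balph$ be as in Theorem \ref{thm.Cubic}, and put $g(\rho)=\sup\{G(\balph,\btau):\rho(\btau)\le\rho\}$. Then for all $\rho\ge1$ and $\eps>0$,
\[
\rho^{1/2-\eps}\ll g(\rho)\ll\rho^{1/2},\qquad\text{and}\qquad\limsup_{\rho\to\infty}\frac{g(\rho)}{\rho^{1/2}}>0 .
\]
The upper bound holds for every badly approximable $\balph\in\R^2$.
\end{theorem}

For boxes of arbitrary shape we have the following quantitative form of the theorem of Haynes and Marklof. Write $|m|_+=\max\{1,|m|\}$ and
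\[
\eta(\balph,\btau)=\min\bigl\{|m_1|_+|m_2|_+\|\bmm\cdot\balph\|:\bmm\in\Z^2\setminus\{\bm0\},\ |m_1|\le\tau_1,\ |m_2|\le\tau_2\bigr\}.
\]

\begin{theorem}\label{thm.Upper}
If $1,\alpha_1,\alpha_2$ are linearly independent over $\Q$ then $G(\balph,\btau)\ll\eta(\balph,\btau)^{-1/2}$ for all $\btau\in\N^2$, with an absolute implied constant.
\end{theorem}

For algebraic $\balph$ this gives $G(\balph,\btau)\ll|\btau|^\eps$, by the theorem of Schmidt quoted in Section \ref{sec.Fields}. It also shows what an improvement of the exponent in Theorem \ref{thm.Cubic} would involve. If $\kappa>0$ and $G(\balph,\btau)\ge(\log|\btau|)^\kappa$ infinitely often, then
\begin{equation}\label{eqn.Barrier}
\liminf_{|\bmm|\to\infty}\ (\log|\bmm|)^{2\kappa}\,|m_1|_+|m_2|_+\|\bmm\cdot\balph\|<\infty .
\end{equation}
For $\kappa=1/2$ this is the linear form analogue of Peck's bound \cite{Peck}
\[
\liminf_{q\to\infty}\,q\log q\,\|q\alpha_1\|\|q\alpha_2\|<\infty .
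\]
As far as we know, no larger power of the logarithm has been obtained in either problem, for any basis of a cubic field.

Our last theorem treats fields of arbitrary degree, and it gives many gaps at every scale, not only along a sequence.

\begin{theorem}\label{thm.All}
Let $d\ge2$ and let $1,\alpha_1,\ldots,\alpha_d$ be a $\Q$-basis for a number field $K\subset\R$. Then for all $T\ge2$ and $\eps>0$,
\[
\max_{|\btau|\le T}G(\balph,\btau)\ \gg\
\begin{cases}
(\log T)^{1/3-\eps}&\text{if }d=2\text{ or }3,\\[2pt]
(\log T)^{\kappa_d}&\text{if }d\ge4,
\end{cases}
\qquad\text{where}\quad\kappa_d=\frac{\lfloor d/2\rfloor-1}{d-1}.
\]
\end{theorem}

Note that $\kappa_d\ge1/4$ for all $d\ge4$, and that $\kappa_d\to1/2$. Two questions are left open. We are not able to remove the $\eps$ from Theorem \ref{thm.Cubic}; it comes from a single application of Roth's theorem, to the partial quotients of one cubic irrational. We also do not determine the true maximal order of $G(\balph,\btau)$ in terms of $|\btau|$ alone, and we make no claim that the exponents in Theorem \ref{thm.All} are optimal.

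The lower bounds use units whose conjugates, other than the unit itself, are of comparable size. This idea is due to Peck \cite{Peck}; see \cite{DFH} for a geometric account. For cubic fields we follow the plan of \cite{H}, in which such a unit and a convergent to a cubic irrational together produce a `ladder' of gaps in arithmetic progression. Ladders of this kind go back to \cite[Proposition 5]{HM}. Our version, Proposition \ref{prop.Ladder}, needs only one element of the field and has no sign conditions. In the proof of Theorem \ref{thm.Cubic} we choose the scale first, to suit the unit lattice, and the convergent afterwards, so that Baker's theory is not needed. For $d\ge3$ we use a different construction, in which the gaps come from a positive proportion of the points in a coset of a sublattice. When $d=3$ it uses the unequal weights for Peck's method which were introduced in \cite{BdM,DFH}. The upper bounds are elementary.

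Section \ref{sec.Gaps} describes gaps in terms of lattice points, and Section \ref{sec.Upper} proves the upper bounds. Section \ref{sec.Fields} contains the facts we need about units, and Section \ref{sec.Ladder} contains the ladder. The lower bounds are proved in Section \ref{sec.Cubic} for cubic fields and in Section \ref{sec.Higher} for fields of higher degree.

\medskip
\noindent\textbf{Notation:} Constants implied by $O$, $\ll$ and $\asymp$ may depend on $\balph$ and $\eps$, unless we say otherwise, and they need not be effective. We write $\|x\|$ for the distance from $x\in\R$ to $\Z$, $|\bx|$ for the sup norm of a vector, and $\be_1,\ldots,\be_d$ for the standard basis of $\R^d$.

\section{Gaps and lattice points}\label{sec.Gaps}

Let $\Lambda=\Z+\Z\alpha_1+\cdots+\Z\alpha_d$. Each $\beta\in\Lambda$ can be written uniquely as $n+\bmm\cdot\balph$ with $n\in\Z$ and $\bmm=\bmm(\beta)\in\Z^d$, and the points $(\beta,\bmm(\beta))$ form a lattice of covolume $1$ in $\R^{d+1}$.

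A \emph{$\btau$-window} is a product of intervals $B=I_1\times\cdots\times I_d$ such that $\bm0\in B$ and each $I_j$ contains exactly $\tau_j$ integers. For example, we may take the $I_j$ to be half-open intervals of length $\tau_j$ which contain $0$. The sets $B\cap\Z^d$ are precisely the sets $W_{\btau}-\bk$ with $\bk\in W_{\btau}$. Therefore, as in \cite[Section 2]{HM}, the gaps of $S(\balph,\btau)$ are precisely the numbers
\begin{equation}\label{eqn.Gap}
\min\{\beta\in\Lambda:\beta>0,\ \bmm(\beta)\in B\},
\end{equation}
as $B$ runs over all $\btau$-windows. It is clear from this that $G(\balph,\btau)$ does not change when some $\alpha_j$ is replaced by $-\alpha_j$.

We will use the following standard transference principle.

\begin{lemma}\label{lem.Cover}
Let $\cL\subset\R^n$ be a lattice of covolume $D$, and let $\cC$ be an open box centered at $\bm0$, of volume $2^naD$, which contains no non-zero point of $\cL$. Then every translate of $(n/a)\cC$ meets $\cL$.
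\end{lemma}

\begin{proof}
The successive minima of $\cL$ with respect to $\cC$ are at least $1$, and by Minkowski's second theorem their product is at most $1/a$. So each of them is at most $1/a$, and the covering radius is at most $n/(2a)$.
\end{proof}

\section{Upper bounds: Proof of Theorem \ref{thm.Upper}}\label{sec.Upper}

In this section $d=2$, the numbers $1,\alpha_1,\alpha_2$ are linearly independent over $\Q$, and implied constants are absolute until the last paragraph. Fix $\btau$ and let
\[
\cL=\bigl\{(\tau_1\tau_2\beta,\ m_1(\beta)/\tau_1,\ m_2(\beta)/\tau_2):\beta\in\Lambda\bigr\},
\]
a lattice of covolume $1$. For $\bx=(x_0,x_1,x_2)$ we call $x_0$ the \emph{height} of $\bx$, and we write $\bx'=(x_1,x_2)$. Distinct points of $\cL$ have distinct heights. Put
\[
\nu=\inf\{x_0|\bx'|^2:\bx\in\cL,\ x_0>0,\ 0<|x_1|<1,\ 0<|x_2|<1\}\in(0,\infty],
\]
and let $\Delta$ be the ratio of the largest gap of $S(\balph,\btau)$ to the smallest.

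\begin{proposition}\label{prop.Upper}
We have $G(\balph,\btau)\ll\nu^{-1/2}+(\log2\Delta)^2$.
\end{proposition}

\begin{proof}
Call a point of $\cL$ a \emph{gap vector} if the corresponding $\beta$ is a gap. By \eqref{eqn.Gap}, for each gap vector $\by$ there is an open unit square $B=I_1\times I_2$ containing $\bm0$ and $\by'$, such that no $\bz\in\cL$ with $0<z_0<y_0$ has $\bz'\in B$. We call such a square \emph{free} for $\by$. If $B$ is free for $\by$ then so is $\by'-B$, as we see from the map $\bz\mapsto\by-\bz$.

Put $\psi(t)=\min\{t,1-t\}$. After changing signs and interchanging the last two coordinates, it is enough to count the gap vectors with
\[
0\le x_1,x_2<1\qquad\text{and}\qquad\psi(x_1)\le\psi(x_2),
\]
and from now on we consider only these. Partition $[0,1)$ into \emph{cells}, namely $\{0\}$ and the intervals $[\sigma,5\sigma/4)$ and $[1-5\sigma/4,1-\sigma)$, with $\sigma=\frac12(4/5)^i$ and $i\ge1$. Each of these intervals has length $\sigma/4$, and on it $\sigma\le\psi\le5\sigma/4$.

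\smallskip
\noindent\emph{Few cells are occupied:} Let $r$ be the number of cells which contain $x_1$ or $x_2$ for some gap vector $\bx$. We claim that $r\ll\log2\Delta$. If $r$ is large, we can choose $j\in\{1,2\}$ and gap vectors $\bx^0,\ldots,\bx^k$ with $k\gg r$, whose $j$th coordinates lie on the same side of $1/2$ and satisfy $\psi(x^{i+1}_j)\ge3\psi(x^i_j)>0$. The $2^k$ subset sums of the vectors $\bx^i-\bx^0$, $1\le i\le k$, then have distinct $j$th coordinates. If $h$ is the least height of any gap vector, these sums lie in the box $|z_0|\le k\Delta h$, $|\bz'|\le k$. Every non-zero $\bz\in\cL$ with $|\bz'|<1$ has $|z_0|\ge h$, because its coefficient vector lies in $W_{\btau}-W_{\btau}$. Hence $2^k\ll k^3\Delta$, and the claim follows.

\smallskip
\noindent\emph{Comparing two gap vectors:} Let $\bx,\by$ be gap vectors with $x_0<y_0$, and let $B$ be free for $\by$. Neither $\bx'$ nor $\by'-\bx'$ lies in $B$. Suppose that $x_1\le y_1$. Then $x_1$ and $y_1-x_1$ lie in $[0,y_1]\subset I_1$, so $x_2$ and $y_2-x_2$ lie outside $I_2$, and on opposite sides of it because their midpoint is in $I_2$. Thus $x_2+(x_2-y_2)\ge1$, which is impossible if $x_2$ and $y_2$ lie in the same cell. The same argument applies with the coordinates interchanged, so
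\begin{equation}\label{eqn.Mono}
\text{if $x_j$ and $y_j$ lie in the same cell, then }y_{3-j}<x_{3-j}\qquad(j=1,2).
\end{equation}
In particular at most one of our gap vectors has $x_2=0$.

Now fix a cell other than $\{0\}$, with parameter $\sigma$, and fix one of the halves $[0,1/2)$ and $[1/2,1)$. List the gap vectors with $x_2$ in this cell and $x_1$ in this half as $\bx^1,\ldots,\bx^N$, in order of increasing height. By \eqref{eqn.Mono} their coordinates $x^i_1$ are strictly decreasing. Call $i\ge2$ \emph{close} if $x_1^{i-1}$ and $x_1^i$ lie in the same cell. At most $r$ indices $i\ge2$ are not close.

\smallskip
\noindent\emph{Close pairs:} Let $i$ be close, and put $\bx=\bx^{i-1}$, $\by=\bx^i$ and $\bv=\by-\bx=(v_0,-a_1,-a_2)$. By \eqref{eqn.Mono} we have $0<a_j\le\psi(x_j)/4$ for $j=1,2$, and also $a_2\le\sigma/4$. Let $B$ be free for $\by$. The points $\bv'$ and $\bx'$ are outside $B$. We cannot have both $-a_j\notin I_j$ and $x_j\notin I_j$, since this would give $I_j\subset(-a_j,x_j)$, whereas $x_j+a_j<1$. So after replacing $B$ by $\by'-B$ if necessary, $-a_1\notin I_1$ and $x_2\notin I_2$. It follows that
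\[
I_1\supset[0,1-a_1),\qquad I_2\supset(x_2-1,y_2]\supset(-\sigma,\sigma),
\]
and hence that $y_1-I_1\supset(x_1-1,0]$ and $y_2-I_2\supset[0,1-a_2)$. Since $B$ and $\by'-B$ are free, every $\bz\in\cL$ with $0<z_0<y_0$ satisfies
\begin{align}
|z_1|\le1/2,\ |z_2|<\sigma\quad&\Longrightarrow\quad z_1<0,\label{eqn.A}\\
x_1-1<z_1\le0,\ |z_2|\le1/2\quad&\Longrightarrow\quad z_2<0.\label{eqn.B}
\end{align}
We claim that
\begin{equation}\label{eqn.Sep}
\nu\le8\sigma^{-1}\max\{a_1,a_2\}^2 .
\end{equation}
If $v_0\le8/\sigma$ this follows from the definition of $\nu$, so suppose that $v_0>8/\sigma$. By Minkowski's theorem there is $\bz\in\cL$ with $0<z_0\le8/\sigma$, $|z_1|\le1/4$ and $|z_2|\le\sigma/2$. Applying \eqref{eqn.A} to both $\bz$ and $\bv-\bz$ gives $-a_1<z_1<0$. We can then apply \eqref{eqn.B} to both of these vectors, which gives $-a_2<z_2<0$. So \eqref{eqn.Sep} holds in this case too.

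\smallskip
\noindent\emph{Counting:} Suppose that there is a close index, and let $n$ be the largest. For $2\le i<n$ we apply \eqref{eqn.B}, for the pair $\bx^{n-1},\bx^n$, to $\bz=\bx^i-\bx^{i-1}$. This is permitted because $0>z_1>x_1^{n-1}-1$, and it shows that $z_2<0$. Thus both of the last two coordinates decrease along $\bx^1,\ldots,\bx^n$. The total decrease is at most $5\sigma/4$ in the first of them, because $\psi(x_1)\le\psi(x_2)$, and at most $\sigma/4$ in the second. By \eqref{eqn.Sep} the number of close indices is therefore $O(\sigma/\sqrt{\nu\sigma})$. Hence in all cases $N\le1+r+O(\sqrt{\sigma/\nu})$. Summing over the two halves and the occupied cells, of which there are at most $r$, gives the bound $O(1+r^2+\nu^{-1/2})$.
\end{proof}

\begin{lemma}\label{lem.Largest}
Let $0<a\le1$ and $X_j=\max\{1,a\tau_j/6\}$. Suppose that $\|\bmm\cdot\balph\|\ge a/(X_1X_2)$ for all non-zero $\bmm\in\Z^2$ with $|m_1|<X_1$ and $|m_2|<X_2$. Then every gap of $S(\balph,\btau)$ is $O(a^{-2}(\tau_1\tau_2)^{-1})$.
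\end{lemma}

\begin{proof}
Let $I=\{j:X_j>1\}$. Apply Lemma \ref{lem.Cover} to the lattice of points $(\beta,(m_j)_{j\in I})$, where $\beta\in\Z+\sum_{j\in I}\Z\alpha_j$, and to the box $|\beta|<a/(X_1X_2)$, $|m_j|<X_j$. It shows that every interval of length $6/(X_1X_2)$ contains such a $\beta$ with $|m_j-(\tau_j-1)/2|<\tau_j/2$ for $j\in I$, and therefore with $\bmm(\beta)\in W_{\btau}$.
\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.Upper}:} Put $\eta=\eta(\balph,\btau)\le1/2$. Since $|\bx'|^2\ge|x_1x_2|$, we have $\nu\ge\eta$. The smallest gap is at least $\eta/(\tau_1\tau_2)$, and Lemma \ref{lem.Largest} applies with $a=\eta$, so $\Delta\ll\eta^{-3}$. The theorem now follows from Proposition \ref{prop.Upper}.\qed

\medskip
\noindent\emph{Proof of the upper bound in Theorem \ref{thm.Ratio}:} Suppose that $\|\bmm\cdot\balph\|\ge a|\bmm|^{-2}$ for all non-zero $\bmm$, where $0<a\le1$, and allow implied constants to depend on $a$. We may assume that $\tau_1\le\tau_2$. Then $|\bx'|\ge|\bmm|/\tau_2$, so $\nu\ge a\tau_1/\tau_2$. The smallest gap is at least $a\tau_2^{-2}$. The largest is at most the largest gap of $S(\balph,(\tau_1,\tau_1))$, which is $O(\tau_1^{-2})$ by Lemma \ref{lem.Largest}. Hence $\Delta\ll\rho(\btau)^2$, and Proposition \ref{prop.Upper} gives $G(\balph,\btau)\ll\rho(\btau)^{1/2}$.\qed

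\section{Number fields and their units}\label{sec.Fields}

From now on $1,\alpha_1,\ldots,\alpha_d$ is a basis for a number field $K\subset\R$, with $d\ge2$. We will use two deep results, in the following forms.

\begin{theorem*}[Roth \cite{Roth} for $n=1$, Schmidt \cite{Sch} in general]
Let $\omega_1,\ldots,\omega_n$ be real algebraic numbers such that $1,\omega_1,\ldots,\omega_n$ are linearly independent over $\Q$, and let $\eps>0$. Then
\[
\|m_1\omega_1+\cdots+m_n\omega_n\|\gg(|m_1|_+\cdots|m_n|_+)^{-1-\eps}
\]
for all non-zero $\bmm\in\Z^n$, with an implied constant depending on $\eps$ and the $\omega_i$.
\end{theorem*}

In particular, consecutive denominators $Q<Q'$ of the convergents to a real algebraic irrational satisfy $Q'\ll Q^{1+\eps}$.

\begin{theorem*}[see Baker and W\"ustholz \cite{BW}]
Let $\lambda_1,\ldots,\lambda_n$ be fixed logarithms of non-zero algebraic numbers. There is a constant $C$ such that, for $\bm b\in\Z^n$, the sum $b_1\lambda_1+\cdots+b_n\lambda_n$ is either zero or of modulus at least $(2+|\bm b|)^{-C}$.
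\end{theorem*}

Write $K\otimes\R=\R\times A$. Here the first factor corresponds to the inclusion $K\subset\R$, and $A$ is the product of the other archimedean completions, a real algebra of dimension $d$ on which we fix a norm. We denote the image of $\beta\in K$ by $(\beta,\beta')$, and we identify real numbers with scalars in $A$.

Let $c_0,c_1,\ldots,c_d\in K$ be the basis dual to $1,\alpha_1,\ldots,\alpha_d$ for the trace form, and put $\bc=(c_1,\ldots,c_d)$. The $c_j$ are non-zero and their ratios are irrational. Since $m_j(\beta)=\Tr(c_j\beta)$, we have
\[
\bmm(\beta)=\beta\bc+h(\beta'),\qquad\text{where}\quad h:A\to\R^d,\quad h(t)=\bigl(\Tr_{A/\R}(c_j't)\bigr)_{1\le j\le d}.
\]
Taking $\beta=1$ and $\beta=\alpha_j$ shows that $h(\alpha_j'-\alpha_j)=\be_j$, so $h$ is an isomorphism. Now let
\[
\cE=\{\xi\in A:\exp\xi=u'\text{ for some }u\in K\text{ with }u>0\text{ and }u\Lambda=\Lambda\}.
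\]
We write elements of $A$ as $\xi=\ell+\theta$, with $\ell\in\R$ and with $\theta$ in the subspace $A_0$ of elements of trace zero.

\begin{lemma}\label{lem.Units}
The set $\cE$ is a lattice in $A$. Every non-zero $\xi=\ell+\theta\in\cE$ has $\theta\ne0$, and in fact $|\theta|\gg|\xi|^{-C}$ for a constant $C$.
\end{lemma}

\begin{proof}
Suppose that $K$ has $r_1$ real and $r_2$ complex places. The ring $\{x\in K:x\Lambda\subseteq\Lambda\}$ is an order, so by Dirichlet's theorem its totally positive units form a group of rank $r_1+r_2-1$. The kernel of $\exp$ on $A$ has rank $r_2$, so $\cE$ has rank $r_1+2r_2-1=d$. It is discrete because only finitely many units have all of their conjugates below a given bound.

If $\theta=0$, the characteristic polynomial of $u$ is $(X-u)(X-e^\ell)^d$. This is a power of an irreducible polynomial and $d\ge2$, so $u=e^\ell$. As $u$ has norm $1$, we get $\xi=0$. Therefore, if $\xi\ne0$, the $d$ complex embeddings of $A$ do not all agree at $\xi$. On expressing $\xi$ in a basis of $\cE$, we see that a non-zero difference of two of these values is a linear form in fixed logarithms of algebraic numbers, with integer coefficients of size $O(|\xi|)$. This difference is $O(|\theta|)$, which gives the last assertion.
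\end{proof}

Let $\xi=\ell+\theta\in\cE$, and let $u$ be the corresponding unit. Put $Y=e^\ell$, so that $u=Y^{-d}$. Let $E=E(\theta)$ be the matrix of the map $\bx\mapsto h(e^\theta h^{-1}(\bx))$ on $\R^d$, which has determinant $1$. For $\gamma\in\Lambda$ define $\bz(\gamma)=Y^{-1}\bmm(u\gamma)$. Since $u'=Ye^\theta$ and $h(\gamma')=\bmm(\gamma)-\gamma\bc$, we have the basic identity
\begin{equation}\label{eqn.Key}
\bz(\gamma)=E\bigl(\bmm(\gamma)-\gamma\bc\bigr)+Y^{-d-1}\gamma\bc .
\end{equation}

\section{A ladder of gaps}\label{sec.Ladder}

In this section $d=2$. Let $\beta>0$ be a primitive element of $\Lambda$, and suppose that $\bmm(\beta)=(m_1,m_2)$ has $m_1m_2\ne0$. For $\tilde\beta\in\Lambda$ put
\[
\bw(\tilde\beta)=\Bigl(\frac{\tilde\beta}{\beta}-\frac{m_1(\tilde\beta)}{m_1},\ \frac{\tilde\beta}{\beta}-\frac{m_2(\tilde\beta)}{m_2}\Bigr).
\]
This map has kernel $\Z\beta$, and its image is a lattice $\Gamma\subset\R^2$ of covolume $D=1/(\beta|m_1m_2|)$. Let $\lambda(\beta)$ be the least sup norm of a non-zero vector of $\Gamma$. By considering determinants we see that, for every primitive $\bw\in\Gamma$,
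\begin{equation}\label{eqn.Lambda}
\lambda(\beta)\ge\min\{|\bw|,\ D/(2|\bw|)\}.
\end{equation}

\begin{proposition}\label{prop.Ladder}
If $J\in\N$ and $\lambda(\beta)\ge30J$, then there are integers $a_1,a_2\in[J,9J]$ such that $G(\balph,(a_1|m_1|,a_2|m_2|))\ge J$.
\end{proposition}

\begin{proof}
If a non-zero $\bw\in\Gamma$ has $|w_1-w_2|<20J$, then its coordinates have the same sign and both exceed $10J$ in absolute value. So the points of $\Gamma$ in the strip $|w_1-w_2|<10J$ are totally ordered, with both coordinates increasing by more than $10J$ from each point to the next. We call those which come after $\bm0$ \emph{positive}.

\smallskip
\noindent\emph{Choosing the box:} Put $r_i=(10-2i)J$. For $i=0,1,2$ let $\bw^i$ be the first positive point with $|w_1-w_2|<r_i$, which exists by Minkowski's theorem. We claim that $|w^i_1-w^i_2|<r_{i+1}$ for at least one $i$. If not, the three points are distinct and in increasing order, and there are $i<i'$ for which $w^i_1-w^i_2$ and $w^{i'}_1-w^{i'}_2$ have the same sign. Then $\bw^{i'}-\bw^i$ is positive, it precedes $\bw^{i'}$, and its coordinates differ by less than $r_0-r_3=r_2\le r_{i'}$. This contradicts the choice of $\bw^{i'}$.

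Fix such an $i$, and put $\bw=\bw^i$ and $a=r_i-J$. Interchanging the coordinates if necessary, we may assume that $0\le w_1-w_2<a-J$. We take $(a_1,a_2)=(a,J)$.

\smallskip
\noindent\emph{The rungs:} Give $\tilde\beta\in\Lambda$ the coordinates $t=\tilde\beta/\beta$ and $x_j=-m_j(\tilde\beta)/m_j$. The elements lying above a point $\tilde\bw\in\Gamma$ are those with $(x_1,x_2)=(\tilde w_1-t,\tilde w_2-t)$, where $t$ runs through a coset of $\Z$. For each integer $0\le k<J$, the conditions
\[
0\le x_1<a,\qquad-k\le x_2<J-k
\]
define a $\btau$-window, with $\btau=(a|m_1|,J|m_2|)$. Let $t_k$ be the element of the coset belonging to $\bw$ which lies in $(w_2-J+k,\,w_2-J+k+1]$. Then $0<t_k\le w_2$. The corresponding point has $J-k-1\le x_2<J-k$ and $x_1=x_2+w_1-w_2\in[0,a)$, so it lies in the window.

Conversely, take any point in the window with $0<t\le t_k$, lying above $\tilde\bw$ say. Then $|\tilde w_1-\tilde w_2|=|x_1-x_2|<a+J=r_i$ and $\tilde w_1=x_1+t>0$, so $\tilde\bw$ is positive and does not precede $\bw$. Also $\tilde w_2=x_2+t<J+w_2$, so it does not follow $\bw$. Hence $\tilde\bw=\bw$, and the condition $x_2<J-k$ forces $t=t_k$. By \eqref{eqn.Gap}, the $J$ numbers $t_k\beta=(t_0+k)\beta$ are all gaps.
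\end{proof}

We will apply this to $\beta=u\gamma$, where $u$ comes from a point of $\cE$ and $\gamma>0$ is primitive in $\Lambda$. Put $\bv=\bz(\gamma)$ and
\[
\bn(\tilde\gamma)=\frac{\tilde\gamma}{\gamma}\,\bmm(\gamma)-\bmm(\tilde\gamma)\qquad(\tilde\gamma\in\Lambda).
\]
The map $\bn$ has kernel $\Z\gamma$ and its image is a lattice in $\R^2$. By \eqref{eqn.Key},
\begin{equation}\label{eqn.W}
w_j(u\tilde\gamma)=\frac{(E\bn(\tilde\gamma))_j}{v_j}\quad(j=1,2),\qquad D=\frac1{\gamma|v_1v_2|}.
\end{equation}

\section{Cubic fields: Proofs of Theorems \ref{thm.Cubic} and \ref{thm.Ratio}}\label{sec.Cubic}

Let $d=2$, so that $A$ is $\R^2$ or $\mathbb{C}$, and $A_0$ is spanned by a single element $\iota$. We regard $\cE$ as a lattice in the plane of pairs $(\ell,s)$, where $\theta=s\iota$, and we write $E(s)$ for $E(s\iota)$. The element $h^{-1}(\be_2)=\alpha_2'-\alpha_2$ is invertible in $A$, because $\alpha_2$ has distinct conjugates. Since $\iota$ is not a scalar, it follows that $h(\iota h^{-1}(\be_2))$ is not a multiple of $\be_2$. In other words,
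\begin{equation}\label{eqn.Deriv}
E_{12}(s)=bs+O(s^2)\quad\text{as }s\to0,\qquad\text{with }b\ne0 .
\end{equation}

\begin{proposition}\label{prop.Window}
There are $s^*\in\R$ and an algebraic irrational $\omega\in K$ with the following property. Let $\cQ$ be the set of denominators of the convergents to $\omega$. If $Q\in\cQ$ is sufficiently large, and if $(\ell,s)\in\cE$ satisfies
\[
\ell\ge Q\qquad\text{and}\qquad Q^{-2}\le s-s^*\le2Q^{-2},
\]
then there is $\btau\in\N^2$ with $G(\balph,\btau)\gg Q$, $\rho(\btau)\asymp Q^2$ and $\log|\btau|\asymp\ell$.
\end{proposition}

\begin{proof}
The connected component of $A^\times$ containing $h^{-1}(\be_2)$ is an open cone. So we can fix a primitive $\gamma>0$ in $\Lambda$ for which $\gamma'$ lies in this component. Put $\bp=h(\gamma')=\bmm(\gamma)-\gamma\bc$. The identity component of $A^\times$ is $\exp A$, so there is $s^*$ such that $E(s^*)\bp$ is a positive multiple of $\be_2$.

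Consider the linear form $f(\bn)=\det(\bp,\bn)$ on the lattice $\bn(\Lambda)$, where it takes values in $K$. We have $\bn(\tilde\gamma)=(\tilde\gamma/\gamma)\bp-h(\tilde\gamma')$. So if $f(\bn(\tilde\gamma))=0$ then $(\tilde\gamma/\gamma)'$ is a scalar. This means that two conjugates of $\tilde\gamma/\gamma$ coincide, so that $\tilde\gamma/\gamma\in\Q$ and $\bn(\tilde\gamma)=\bm0$. Hence, in terms of a basis of $\bn(\Lambda)$, the form $f$ is a non-zero multiple of $x-\omega y$ for an irrational $\omega\in K$. A convergent to $\omega$ with denominator $Q$ gives a primitive $\bn\in\bn(\Lambda)$ with $|\bn|\asymp Q$ and $|f(\bn)|\ll1/Q$.

Now let $(\ell,s)$ be as in the statement, and put $E=E(s)=E(s-s^*)E(s^*)$. By \eqref{eqn.Deriv} we have $|(E\bp)_1|\asymp Q^{-2}$ and $|(E\bp)_2|\asymp1$. Since $Y\ge e^Q$, \eqref{eqn.Key} gives $|v_1|\asymp Q^{-2}$ and $|v_2|\asymp1$, and so $D\asymp Q^2$. We have $|E\bn|\asymp Q$, and the identity
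\[
f(\bn)=(E\bp)_1(E\bn)_2-(E\bp)_2(E\bn)_1
\]
shows that $|(E\bn)_1|\ll1/Q$. By \eqref{eqn.W}, the primitive vector of $\Gamma$ corresponding to $\bn$ has norm $\asymp Q$. Therefore $\lambda(u\gamma)\gg Q$, by \eqref{eqn.Lambda}. Proposition \ref{prop.Ladder}, with $J\asymp Q$, now gives $\btau$ with $G(\balph,\btau)\gg Q$ and $\tau_j\asymp QY|v_j|$, as required.
\end{proof}

\begin{lemma}\label{lem.Hitting}
There is a constant $C_1$ such that, for arbitrarily small values of $\delta>0$, every translate of $[0,C_1/\delta]\times[0,2\delta]$ meets $\cE$.
\end{lemma}

\begin{proof}
For large $N$, Minkowski's theorem gives a primitive $(\ell_1,s_1)\in\cE$ with $|\ell_1|\le N$ and $|s_1|\ll1/N$. By Lemma \ref{lem.Units}, $\delta=|s_1|$ is not zero. Complete $(\ell_1,s_1)$ to a basis of $\cE$ by a vector $(\ell_2,s_2)$ with $|s_2|\le\delta$. Since $|\ell_1s_2-\ell_2s_1|\ll1$, we have $|\ell_1|,|\ell_2|\ll1/\delta$. So a fundamental parallelogram for $\cE$ fits inside a rectangle of the stated size.
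\end{proof}

\noindent\emph{Proof of Theorem \ref{thm.Cubic}:} Let $\delta$ be one of the values in Lemma \ref{lem.Hitting}, and let $Q$ be the largest element of $\cQ$ with $Q^{-2}\ge2\delta$. By Roth's theorem, $Q\gg\delta^{-1/2+\eps/2}$. There is $(\ell,s)\in\cE$ with $1/\delta\le\ell\le(C_1+1)/\delta$ and $Q^{-2}\le s-s^*\le2Q^{-2}$. Proposition \ref{prop.Window} gives $\btau$ with
\[
\log|\btau|\asymp1/\delta,\qquad G(\balph,\btau)\gg\delta^{-1/2+\eps/2},\qquad\rho(\btau)\ll1/\delta .
\]
Letting $\delta\to0$ completes the proof.\qed

\medskip
\noindent\emph{Proof of the lower bounds in Theorem \ref{thm.Ratio}:} For each large $Q\in\cQ$, Lemma \ref{lem.Hitting} with $2\delta\le Q^{-2}$ supplies a point $(\ell,s)$ to which Proposition \ref{prop.Window} applies. Hence there is a constant $C_2$ such that $g(C_2Q^2)\gg Q$ for all large $Q\in\cQ$. This proves the assertion about the $\limsup$. Since $g$ is non-decreasing, Roth's theorem then gives $g(\rho)\gg\rho^{1/2-\eps}$ for all $\rho\ge1$.\qed

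\medskip
To obtain many gaps at every scale we need a second construction, for the scales at which $\cE$ is badly distributed.

\medskip
\noindent\emph{Proof of Theorem \ref{thm.All} for $d=2$:} It is enough to find, for all large $X$, a $\btau$ with $G(\balph,\btau)\gg X^{1-\eps}$ and $\log|\btau|\ll X^3$.

Suppose first that $\cE$ has no non-zero point with $|\ell|<X^2$ and $|s|<X^{-3}$. By Lemma \ref{lem.Cover} there is a constant $C_3$ such that every translate of $[0,C_3X^3]\times[0,C_3X^{-2}]$ meets $\cE$. Let $Q$ be the largest element of $\cQ$ with $Q^{-2}\ge C_3X^{-2}$. Then $Q\gg X^{1-\eps}$, and Proposition \ref{prop.Window} applies with some $\ell\ll X^3$.

Otherwise there is $(\ell_1,s_1)\in\cE$ with $1\ll\ell_1<X^2$ and $0<\delta:=|s_1|<X^{-3}$. By Lemma \ref{lem.Units}, $\delta\gg X^{-2C}$. For a convergent $P/Q$ to $\alpha_2$, let $\sigma$ be the sign of $Q\alpha_2-P$ and put $\gamma=\sigma(Q\alpha_2-P)$. This is a primitive element of $\Lambda$, with $0<\gamma<1/Q$ and $\bmm(\gamma)=\sigma Q\be_2$. The signs $\sigma$ alternate. Among the convergents with $\sigma bc_1s_1>0$, choose the first one for which $\gamma/Q\le X\delta$. By Roth's theorem, $\gamma/Q\gg(X\delta)^{1+\eps'}$ for any fixed $\eps'>0$. Taking $\eps'$ small and using $\delta\gg X^{-2C}$, we obtain
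\begin{equation}\label{eqn.Mult}
X^{1-\eps}\ll\frac{\gamma}{Q\delta}\le X .
\end{equation}
Consider the function
\[
\varphi(s)=\sigma E_{12}(s)-(\gamma/Q)(E(s)\bc)_1 .
\]
It satisfies $\varphi(0)=-c_1\gamma/Q$, and $\varphi'(s)=\sigma b+O(|s|+\gamma/Q)$ for small $s$. So it has a zero $s_0$ with $|s_0|\asymp\gamma/Q$, and with the same sign as $s_1$. Put $k=\lceil s_0/s_1\rceil+1\asymp\gamma/(Q\delta)$, and take the unit $u$ corresponding to the point $(k\ell_1,ks_1)\in\cE$. Then $|\varphi(ks_1)|\asymp\delta$. By \eqref{eqn.Key},
\[
v_1=Q\varphi(ks_1)+Y^{-3}\gamma c_1,
\]
and the last term is $O(ke^{-3k\ell_1}Q\delta)$, which is negligible because $k$ is large. Hence $|v_1|\asymp Q\delta$, and also $|v_2|\asymp Q$.

Choose $\tilde\gamma$ so that $\gamma,\tilde\gamma$ is a basis for $\Z+\Z\alpha_2$. Then $\bn(\tilde\gamma)=\pm\be_2/\gamma$, and $\bw=\bw(u\tilde\gamma)$ is primitive in $\Gamma$. By \eqref{eqn.W} and \eqref{eqn.Deriv},
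\[
|w_1|\asymp\frac{k}{\gamma Q},\qquad|w_2|\asymp\frac1{\gamma Q},\qquad D\asymp\frac1{\gamma Q^2\delta}\asymp\frac{k}{\gamma^2Q}.
\]
So \eqref{eqn.Lambda} gives $\lambda(u\gamma)\gg\min\{k,1/\gamma\}$. Since $\gamma^2\le\gamma/Q\le X\delta\le X^{-2}$ and $k\ll X$, this is $\gg k$. Proposition \ref{prop.Ladder} gives $\btau$ with $G(\balph,\btau)\gg k\gg X^{1-\eps}$ and $|\btau|\ll kQY$. Finally $Q\le1/\delta$ by \eqref{eqn.Mult}, so $\log|\btau|\le k\ell_1+O(\log X)\ll X^3$.\qed

\section{Fields of higher degree: Proof of Theorem \ref{thm.All}}\label{sec.Higher}

Let $d\ge3$. Put $k=\lfloor d/2\rfloor-1$ if $d\ge4$, and $k=1$ if $d=3$. Set
\[
p=d-k,\qquad I=\{1,\ldots,p-1\},\qquad V=\Z+\Z\alpha_{p+1}+\cdots+\Z\alpha_d .
\]
Changing the sign of $\alpha_p$ if necessary, we assume that $c_p>0$, and we put $H=1/c_p$. The numbers $Hc_j$ with $j\in I$ are irrational, so we can fix $\mu>0$ with $\|Hc_j\|\ge4\mu$ for all $j\in I$. We put $b=\mu/(2H|\bc|)$, and we note that $b\le\mu/2\le1/16$.

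Let $R$ be a large real number. We will find $\btau$ with
\begin{equation}\label{eqn.Goal}
G(\balph,\btau)\gg R^k\qquad\text{and}\qquad\log|\btau|\ll
\begin{cases}R^{d-1}&\text{if }d\ge4,\\ R^{3+3\eps}&\text{if }d=3,\end{cases}
\end{equation}
and this will prove the theorem.

\smallskip
\noindent\emph{The unit:} If $d\ge4$, put $\delta=a/R$ for a small constant $a>0$. Since $A_0$ has dimension $d-1$, Minkowski's theorem gives $\ell+\theta\in\cE$ with $|\theta|\le\delta$ and $0<\ell\ll\delta^{-(d-1)}$.

If $d=3$, put $\delta=R^{-1-\eps}$. Here we require, in addition to $|\theta|\le\delta$, that the linear function $\theta\mapsto h(\theta h^{-1}(\be_3))_1$ have absolute value at most $\delta^2$. These conditions define a symmetric convex subset of $A_0$ of area $\gg\delta^3$, so they have a solution with $0<\ell\ll\delta^{-3}$. Since $e^\theta=1+\theta+O(\delta^2)$, we then have $|E_{13}|\ll\delta^2$.

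In both cases $E$ differs from the identity by $O(\delta)$. By Lemma \ref{lem.Units} we have $\ell\gg\delta^{-1/C}$, so $Y$ exceeds any fixed power of $R$ once $R$ is large. If $a$ is small enough, \eqref{eqn.Key} shows that
\begin{equation}\label{eqn.Approx}
|\bz(\gamma)-\bmm(\gamma)+\gamma\bc|\le b/4
\end{equation}
for all $\gamma\in\Lambda$ with $0<\gamma\le H$ and $\min\{|\bmm(\gamma)|,|\bz(\gamma)|\}\le3R$.

\begin{lemma}\label{lem.Signs}
For large $R$ there are signs $\sigma_1,\ldots,\sigma_d\in\{\pm1\}$, with $\sigma_p=1$, with the following property. If $\gamma\in V$, $0<\gamma\le H$ and $|\bz(\gamma)|\le3R$, then $\sigma_jz_j(\gamma)<0$ for some $j\in I$, and also for some $j\notin I$.
\end{lemma}

\begin{proof}
Regard $\gamma$ and the $z_j$ as linear forms on the space $V\otimes\R$, which has dimension $k+1$ and coordinates $\gamma,m_{p+1},\ldots,m_d$. By \eqref{eqn.Key}, the equations $z_{p+1}=\cdots=z_d=0$ define a line on which $\bmm=O(|\gamma|)$ and $z_p=-(c_p+O(\delta))\gamma$. Hence there is a relation
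\[
\gamma+y_pz_p+\cdots+y_dz_d=0\qquad\text{with }y_p>0 .
\]
Choosing $\sigma_j$ so that $\sigma_jy_j\ge0$ takes care of the indices $j\notin I$.

Suppose that $d\ge4$. Then $|I|\ge k+1$, so there is a non-trivial relation
\[
y_0\gamma+\sum_{j\in I}y_jz_j=0\qquad\text{with }y_0\ge0,
\]
and in it some $y_j$ with $j\in I$ is non-zero. Again choose $\sigma_j$ so that $\sigma_jy_j\ge0$. If $\gamma$ is as in the statement and $\sigma_jz_j(\gamma)\ge0$ for all $j\in I$, then $z_j(\gamma)=0$ for some $j$. Thus $\bmm(u\gamma)$ has a zero coordinate. It is not the zero vector, because $0<u\gamma<1$, and its norm is at most $3RY$. Schmidt's theorem, applied to the remaining $d-1$ numbers, gives
\[
HY^{-d}\ge u\gamma\gg(RY)^{-d+1/2}.
\]
So $Y\ll R^{2d-1}$, which is false for large $R$.

If $d=3$ then $I=\{1\}$, and for $\gamma\in V$ we have $z_1=E_{13}m_3-(c_1+O(\delta))\gamma$. For $\gamma$ as in the statement $|m_3|\ll R$, so $|E_{13}m_3|\ll R^{-1-2\eps}$, while $\gamma\gg R^{-1-\eps}$ by Roth's theorem. So we may take $\sigma_1$ to be the sign of $c_1$.
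\end{proof}

\noindent\emph{The box:} Since $Y$ is large, we can choose $L_1,\ldots,L_d$ for which the numbers $\tau_j=L_jY$ are integers and
\[
1-3\mu<L_j\le1-2\mu\quad(j\in I),\qquad\tfrac34b\le L_p\le b,\qquad\tfrac52R\le L_j\le3R\quad(j>p).
\]
Then $\log|\btau|\le\ell+\log(3R)$, which gives the second bound in \eqref{eqn.Goal}.

\smallskip
\noindent\emph{The gaps:} For $j\in I$ let $n_j$ be the integer with $0<\sigma_j(n_j-Hc_j)<1$, so that this quantity lies in $[4\mu,1-4\mu]$. Let $\mathcal G$ be the set of $\gamma\in\Lambda$ with $H(1-b/2)<\gamma<H(1-b/4)$, whose coefficients satisfy
\[
m_j=n_j\quad(j\in I),\qquad m_p=1,\qquad R\le\sigma_jm_j\le2R\quad(j>p).
\]
The multiples of $\alpha_d$ are equidistributed modulo $1$, uniformly over translates of an interval, so $|\mathcal G|\gg R^k$. To finish the proof of \eqref{eqn.Goal} we show that $u\gamma$ is a gap of $S(\balph,\btau)$ for every $\gamma\in\mathcal G$.

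Fix $\gamma\in\mathcal G$ and put $\bx=\bz(\gamma)$. By \eqref{eqn.Approx} we have $3\mu\le\sigma_jx_j\le1-3\mu$ for $j\in I$, $0<x_p<3b/4$, and $x_j=m_j+O(1)$ for $j>p$. Thus $0<\sigma_jx_j<L_j$ for every $j$. Let $B$ be the set of $\bz\in\R^d$ with
\begin{equation}\label{eqn.Box}
0\le\sigma_jz_j<L_j\quad(j\in I),\qquad0\le\sigma_j(x_j-z_j)<L_j\quad(j\notin I).
\end{equation}
This box contains $\bm0$ and $\bx$, and $YB$ is a $\btau$-window. Since $u\Lambda=\Lambda$, it is enough by \eqref{eqn.Gap} to show that no $\gamma_1\in\Lambda$ with $0<\gamma_1<\gamma$ has $\bz(\gamma_1)\in B$.

Suppose that there is such a $\gamma_1$, and put $\gamma_2=\gamma-\gamma_1$. For $i=1,2$ we have $0<\gamma_i<H$ and $|z_j(\gamma_i)|<L_j$ for every $j$. By \eqref{eqn.Approx},
\[
|m_p(\gamma_i)-\gamma_i/H|<5b/4,
\]
so $m_p(\gamma_i)\in\{0,1\}$. These two integers add up to $1$, so $m_p(\gamma_i)=0$ for one value of $i$. For this $i$ we have $\gamma_i<5bH/4$, and for $j\in I$ it follows that
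\[
|m_j(\gamma_i)|\le L_j+\tfrac54bH|\bc|+\tfrac14b<1 .
\]
Hence $\gamma_i\in V$. If $i=1$, then \eqref{eqn.Box} gives $\sigma_jz_j(\gamma_1)\ge0$ for all $j\in I$. If $i=2$, it gives $\sigma_jz_j(\gamma_2)\ge0$ for all $j\notin I$. Both cases contradict Lemma \ref{lem.Signs}, and the proof of Theorem \ref{thm.All} is complete.\qed

\end{document}
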